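\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{warning}[equation]{Warning}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
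\newcommand{\Env}{\operatorname{Env}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}

\title{The Gray tensor product extends to $(\infty,\infty)$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1\le N\le\omega$ we construct a biclosed monoidal structure on $(\infty,N)$-operads whose internal homs consist of algebras and their lax or oplax morphisms. It restricts to the Gray tensor product of $(\infty,N)$-categories, and for $N=1$ it is the Boardman--Vogt tensor product. For $N=\omega$ we compute all tensor products of trees: they are strict operads, and the maps between them are positive, colour-preserving chain maps. These products are dense in $(\infty,\infty)$-operads. Hence each of these monoidal structures arises from the tensor product of chain complexes by Day convolution and localization.
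\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $1\le N\le\omega$, an \emph{$(\infty,N)$-operad} is a coloured symmetric $\infty$-operad whose operations form $(\infty,N-1)$-categories. These are the objects of an $(\infty,1)$-category $\Op_N$. Two full subcategories of $\Op_N$ have well-known tensor products. On $\Op_1$ there is the Boardman--Vogt product \cite{bv,ha,bs}, which describes two algebraic structures that commute. On the category $\Cat_N$ of operads with only unary operations there is the Gray product \cite{gray}, which describes lax natural transformations.

Higher algebra often needs both at once. A lax morphism $f:X\to Y$ of algebras, such as a lax monoidal functor, has a possibly noninvertible cell
\begin{equation}\label{eqn:lax}
p_Y\circ(f,\dots,f)\Longrightarrow f\circ p_X
\end{equation}
for each operation $p$. An algebra in a category of algebras and lax morphisms, such as a duoidal category, has interchange cells
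\[
(a\cdot b)\ast(c\cdot d)\Longrightarrow(a\ast c)\cdot(b\ast d).
\]
With $n$ structures, cells of dimension $n$ appear. We construct the tensor product that governs such structures, and we compute it on a dense subcategory.

To state the result, associate to a rooted tree $T$ the chain complex $\lambda T$ whose basis consists of the edges in degree $0$ and the vertices in degree $1$, with
\[
dv=\out(v)-\sum_{e\in\inp(v)}e .
\]
Let $\TT$ be the ordinary category whose objects are the complexes $\lambda T_1\otimes\dots\otimes\lambda T_n$ for $n\ge0$. Its morphisms are the chain maps which send basis elements to sums of basis elements, and send basis elements of degree $0$ to basis elements. It is monoidal under the tensor product of complexes.

\begin{mainthm}
Let $1\le N\le\omega$.
\begin{enumerate}
\item There is a unique monoidal structure on $\Op_N$ for which the symmetric monoidal envelope is a monoidal functor. It is biclosed, it restricts to the Gray product on $\Cat_N$, and for $N=1$ it is the Boardman--Vogt product.
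\item In $\Op_\omega$, every product of trees $T_1\otimes\dots\otimes T_n$ is a strict operad in gaunt $\omega$-categories. The full subcategory on these products is monoidally equivalent to $\TT$.
\item $\TT$ is dense in $\Op_\omega$, and $\Op_N$ is a monoidal localization of $\Psh(\TT)$ with Day convolution.
\end{enumerate}
\end{mainthm}

For categories, results of this kind were obtained by Campion, following a program of Campbell and Maehara. He proved that the Gray cubes are dense in $\Cat_\omega$ \cite{dense}, proved a pasting theorem \cite{paste}, and then extended the strict Gray product to the weak setting \cite{gray}. Other treatments and refinements are given in \cite{loubaton,gepner-heine,kn,chanavat}. We use the categorical theory as input. For $N=1$, part (1) is a theorem of Barkan and Steinebrunner \cite{bs}, and the idea of restricting a tensor product along the envelope is theirs. Boardman--Vogt products of trees are treated by Hinich and Moerdijk \cite{hm}. Lax monoidal transformations in all dimensions go back to Johnson-Freyd and Scheimbauer \cite{jfs}. We have not found the tensor product of part (1) in the literature for any $N\ge2$.

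The categorical program starts from a strict product and a pasting theorem. Lacking these for operads, we go in the opposite direction: we first construct the weak product, and then prove that it is strict on trees. The second step is the main one. It is a coherence theorem, saying that a composite of interchange cells of any dimension is determined, up to contractible choice, by counting the generators in it and in its iterated sources and targets.

The tool for this is a formula for tensoring with a tree. We show that for every symmetric monoidal $(\infty,\infty)$-category $M$, the product $M\otimes T$ is a category of diagrams and lax transformations in the delooping $BM$ (Theorem~\ref{thm:dual}). This replaces a colimit by a limit. The idea comes from Masuda's theorem that lax pushouts of categorical spectra are absolute \cite{masuda}; see also \cite{heine}. We give a direct proof for trees which does not use categorical spectra.

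Section~\ref{sec:cells} sets up operads and cell complexes. Section~\ref{sec:main} deduces the Main Theorem from three statements. The first is proved in Section~\ref{sec:env}, the second in Sections~\ref{sec:dual} and~\ref{sec:strict}, and the third in Section~\ref{sec:retract}. Appendix~\ref{sec:app} constructs the chain complex of a symmetric monoidal $(\infty,\infty)$-category.

\subsection{Notation}
As in \cite{dense}, $\Cat_\omega\subset\Psh(\Theta)$ consists of the Rezk-complete $(\infty,\infty)$-categories, with inductive equivalences. Presheaves take values in spaces. We write $\Sigma$ for suspension, $\GG_k=\Sigma^k[0]$ for the $k$-globe, and $\partial\GG_k=\Sigma^k\emptyset$ for its boundary. The \emph{$j$-target} of a cell is its iterated target of dimension $j$; a $j$-cell is its own $j$-target. Monoidal functors are strong.

The Gray product $\otimes$ is oriented by the rule $d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy$. With this convention the interval appears on the right in the formula for the suspension, whereas in \cite{dense} it is written on the left. We put $\square^n=[1]^{\otimes n}$ and write $\square$ for the full subcategory of cubes. We use the following known results.

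\begin{itemize}
\item[(G1)] $\Cat_\omega$ is biclosed monoidal under $\otimes$, and is a monoidal localization of $\Psh(\square)$. On finite strong Steiner $\omega$-categories, such as globes and cubes, $\otimes$ is the strict Gray product. The localizations $\Cat_\omega\to\Cat_N$ are monoidal, and the induced product on $\Cat_1$ is cartesian \cite{gray}.
\item[(G2)] The pushout-product of $\partial\GG_p\to\GG_p$ and $\partial\GG_q\to\GG_q$ is a pushout of $\partial\GG_{p+q}\to\GG_{p+q}$, which attaches the top cell of $\GG_p\otimes\GG_q$. This is the pasting theorem for these strong Steiner complexes \cite{paste}, \cite[Theorem B]{gray}.
\item[(G3)] Naturally in $X\in\Cat_\omega$, we have $\Sigma X\simeq(X\otimes[1])\cup_{X\otimes\partial[1]}\partial[1]$, extending the strict identification. The involution reversing even-dimensional cells satisfies $(X\otimes Y)^\co\simeq Y^\co\otimes X^\co$ \cite{gray,masuda,gepner-heine}.
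\item[(G4)] On symmetric monoidal $(\infty,\infty)$-categories, the functor $\End$ taking endomorphisms of the unit has a fully faithful left adjoint $B$. Its image consists of those categories in which every object is equivalent to the unit \cite[\S6.3]{gepner-haugseng}, \cite{masuda}.
\item[(G5)] Each object of $\Theta$ is a retract of a cube. The quotient $\square^n\otimes[1]\to\Sigma\square^n$ has a section $\phi_n$ which sends the objects $0,1$ to the bottom and top vertices \cite[Theorem 3.2, Corollary 3.4]{dense}.
\end{itemize}

\section{The cellular structure of operads}\label{sec:cells}

All of our computations take place among symmetric monoidal $(\infty,\infty)$-categories. Here we describe cell complexes in that setting, locate operads inside it, and introduce chain complexes.

\begin{Def}
Let $\SM=\CMon(\Cat_\omega)$, and let $F:\Cat_\omega\to\SM$ be the free functor. We write the symmetric monoidal structure of any $M\in\SM$ as $(+,0)$.

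The category $\SM$ is semiadditive. It is the tensor product of presentable categories $\CMon(\Spaces)\otimes\Cat_\omega$, and $\CMon(\Spaces)$ is an idempotent algebra \cite{ggn}. So $\SM$ has a unique biclosed monoidal structure $\otimes$ making $F$ monoidal, as observed in \cite{masuda}. The same holds for $\SM_N=\CMon(\Cat_N)$, and the localization $\SM\to\SM_N$ is monoidal.
\end{Def}

\begin{Def}
A \emph{relative cell complex} in $\SM$ is a finite composite of specified pushouts of maps $F\partial\GG_k\to F\GG_k$. It is a \emph{cell complex} if its source is $0$. A \emph{$1$-complex} is obtained by attaching finitely many $1$-cells to $F(Z)$, where $Z$ is a finite set. Let $S$ be the $1$-complex with no $0$-cells and a single $1$-cell $s:0\to0$.
\end{Def}

\begin{obs}\label{obs:cells}
By (G2), the pushout-product of two relative cell complexes is a relative cell complex. It has one cell $x\otimes y$ for each pair of cells $x,y$. If these have dimensions $p,q$, then $x\otimes y$ is the image of the top cell of $\GG_p\otimes\GG_q$. In particular, its $0$-target is the product of the $0$-targets of $x$ and $y$.
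\end{obs}

\begin{lem}[cf.\ \cite{masuda}]\label{lem:circle}
There is a natural equivalence $M\otimes S\simeq BM$. Both $-\otimes S$ and $S\otimes-$ are fully faithful.
\end{lem}
\begin{proof}
By (G3), $\Map(FX\otimes S,M)\simeq\Map(X,\End M)$ naturally in $X$ and $M$. So the right adjoint of $-\otimes S$ agrees with $\End$ as a functor to $\Cat_\omega$. A product-preserving functor out of a semiadditive category lifts uniquely to commutative monoids \cite{ggn}, so the two also agree as functors to $\SM$. Now use (G4), together with $S\otimes M\simeq(M^\co\otimes S)^\co$.
\end{proof}

Let $\Omega$ be the category of trees of \cite{mw}. Its objects include the single edge $\eta$ and the corollas $C_k$ for $k\ge0$. We use the following form of the definition of an $\infty$-operad enriched in $(\Cat_\omega,\times)$; compare \cite{ch}.

\begin{Def}\label{def:operad}
An \emph{operad} is a presheaf $P$ on $\Omega\times\Theta$ such that
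\begin{enumerate}
\item each $P(-,\theta)$ is a dendroidal Segal space, and $P(-,[0])$ is complete;
\item each $P(T,-)$ lies in $\Cat_\omega$, and $P(\eta,-)$ is constant.
\end{enumerate}
Operads form an accessible localization $\Op_\omega$ of $\Psh(\Omega\times\Theta)$. The \emph{colours} of $P$ are the points of $P(\eta,[0])$. The fibre of $P(C_k,-)$ over a tuple of colours is the category of operations $P(x_1,\dots,x_k;y)$. The operads whose categories of operations lie in $\Cat_{N-1}$ form a further localization $\Op_N$.
\end{Def}

\begin{obs}\label{obs:env}
Each $M\in\SM$ has an underlying operad $UM$, whose categories of operations are $\Hom_M(x_1+\dots+x_k,y)$. The functor $U$ has a left adjoint $\Env$. The space of objects of $\Env P$ is the free commutative monoid on the space of colours, and
\begin{equation}\label{eqn:env}
\Hom_{\Env P}\Big(\sum_{i\in I}x_i,\sum_{j\in J}y_j\Big)\simeq\coprod_{f:I\to J}\ \prod_{j\in J}P\big((x_i)_{f(i)=j};y_j\big).
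\end{equation}
For ordinary $\infty$-operads this is \cite[\S2.2.4]{ha}. It carries over to incomplete Segal objects, which amount to complete ones equipped with a surjection from a space of objects (cf.\ \cite{af}). Now apply it to each $P(-,\theta)$. The conditions in $\theta$ are preserved, because $\Cat_\omega\subset\Psh(\Theta)$ is closed under products and coproducts.

By \eqref{eqn:env}, the unit identifies $P$ with the full suboperad of $U\Env P$ on the colours. Hence $\Map(P,Q)$ is the union of those components of $\Map(\Env P,\Env Q)$ which send colours to colours. The colours are exactly the nonzero indecomposable objects of the envelope, so equivalences preserve them. Thus $\Env$ identifies $\Op_\omega$ with a replete, non-full subcategory of $\SM$, and the inclusion preserves colimits.
\end{obs}

From now on we identify an operad with its envelope. In particular, a category $X$, regarded as an operad, is $FX$.

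\begin{eg}\label{eg:trees}
For a tree $T$ and $X\in\Cat_\omega$, let $T(X)$ be the operad freely generated by a colour for each edge and an $X$-indexed family of operations for each vertex. If $E$ is the set of edges, then by adjunction $T(X)$ is obtained in $\SM$ from $F(E)$ by one pushout of $F\partial[1]\to F\Sigma X$ for each vertex $v$. The attaching map sends $0$ to $\sum\inp(v)$ and $1$ to $\out(v)$. In particular $T=T([0])$ is a $1$-complex.

The localization $\Psh(\Omega\times\Theta)\to\Op_\omega$ sends $(T,\theta)$ to $T(\theta)$. Therefore $\Op_\omega$ is generated under colimits by $\eta$ and the $C_k(\GG_p)$.
\end{eg}

We need a variant without augmentations of the chain complexes of Steiner \cite{steiner}.

\begin{Def}
A \emph{directed complex} is a nonnegatively graded chain complex $K$ with submonoids $K_i^+\subseteq K_i$ of \emph{positive} elements, such that $K_i^+$ generates $K_i$ and $K_i^+\cap-K_i^+=0$. Directed complexes and positive chain maps form a category $\Dir$. A complex with a basis is directed, the positive elements being the sums of basis elements.

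Let $\nu K$ be the strict $\omega$-category whose $k$-cells are the \emph{tables} $(x_i^-,x_i^+)_{0\le i\le k}$ with
\[
x_i^\pm\in K_i^+,\qquad x_k^-=x_k^+,\qquad dx_{i+1}^\pm=x_i^+-x_i^- ,
\]
composed as in \cite{steiner}. It is gaunt, and addition makes it an object of $\SM$.
\end{Def}

\begin{lem}\label{lem:linear}
The category $\Dir$ has a monoidal structure which is the usual tensor product whenever one factor has a basis. The functor $\nu$ has a monoidal left adjoint $\lambda:\SM\to\Dir$. If $G$ is a cell complex, then $\lambda G$ has a basis consisting of the cells of $G$, compatibly with products of cells.
\end{lem}

This is proved in Appendix~\ref{sec:app}. For a tree, $\lambda T$ is the complex from the introduction.

\section{The main theorem}\label{sec:main}

The Main Theorem rests on the next three results. All tensor products in them are formed in $\SM$.

\begin{thm}\label{thm:closed}
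If $P$ and $Q$ are operads, then so is $P\otimes Q$. Up to equivalence, its colours are exactly the objects $x\otimes y$, where $x$ and $y$ are colours of $P$ and $Q$.
\end{thm}

\begin{thm}\label{thm:strict}
Let $Q=T_1\otimes\dots\otimes T_n$ be a product of trees, and let $K=\lambda Q=\lambda T_1\otimes\dots\otimes\lambda T_n$. The unit $Q\to\nu K$ identifies the operad $Q$ with the full suboperad of $U\nu K$ on the basis elements of $K_0$.
\end{thm}

Explicitly, a $k$-cell of $Q(x_1,\dots,x_r;y)$ is a table of dimension $k+1$ in $K$ whose entries in degree $0$ are $x_1+\dots+x_r$ and $y$.

\begin{thm}\label{thm:retract}
If $T$ is a tree with $m$ vertices, then $T(\square^n)$ is a retract of $\square^{mn}\otimes T$ in $\Op_\omega$.
\end{thm}

We postpone the proofs and first draw the consequences.

\begin{cor}\label{cor:monoidal}
There is a unique monoidal structure on $\Op_\omega$ making $\Env$ monoidal. It is biclosed, and $\Cat_\omega\to\Op_\omega$ is monoidal.
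\end{cor}
\begin{proof}
The replete subcategory $\Op_\omega\subset\SM$ contains the unit $\eta=F[0]$. By Theorem~\ref{thm:closed} it is closed under products of objects, and a product of colour-preserving maps preserves colours. So the monoidal structure restricts uniquely. The inclusion is conservative and preserves colimits, so the restricted product preserves colimits in each variable. It is biclosed because $\Op_\omega$ is presentable. Finally, the monoidal functor $F$ factors through $\Op_\omega$.
\end{proof}

\begin{cor}\label{cor:site}
Products of trees are strict operads in gaunt $\omega$-categories. The functor $\lambda$ is a monoidal equivalence from the full subcategory of $\Op_\omega$ on these products to $\TT$.
\end{cor}
\begin{proof}
The first claim is immediate from Theorem~\ref{thm:strict}. By the same theorem, an operad map $P\to Q$ into a product of trees is a map $P\to\nu\lambda Q$ in $\SM$ sending colours to basis elements. By adjunction, this is a positive chain map $\lambda P\to\lambda Q$ with the same property.
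\end{proof}

We now regard $\TT$ as a full subcategory of $\Op_\omega$. Since $C_1=[1]$, it contains the cubes.

\begin{cor}\label{cor:dense}
$\TT$ is dense in $\Op_\omega$.
\end{cor}
\begin{proof}
Let $i:\widetilde\TT\subset\Op_\omega$ be the closure of $\TT$ under retracts. By Theorem~\ref{thm:retract} and (G5), it contains every $T(\theta)$. So the dense functor $\Omega\times\Theta\to\Op_\omega$ factors as $ij$ for some $j$. The identity of $\Op_\omega$ is a left Kan extension along $ij$, and is therefore a left Kan extension of some functor along $i$. As $i$ is fully faithful, the identity is then the left Kan extension of its own restriction. This says that $\widetilde\TT$ is dense. Since $\Psh(\widetilde\TT)\simeq\Psh(\TT)$, so is $\TT$.
\end{proof}

\subsection{Applications to $(\infty,N)$-operads}

The remaining assertions of the Main Theorem follow by localization.

\begin{cor}\label{cor:N}
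Let $1\le N\le\omega$. There is a unique monoidal structure on $\Op_N$ making $\Env:\Op_N\to\SM_N$ monoidal. It is biclosed, and both $\Cat_N\to\Op_N$ and the localization $L_N:\Op_\omega\to\Op_N$ are monoidal. For $N=1$ it is the Boardman--Vogt product.
\end{cor}
\begin{proof}
By \eqref{eqn:env}, the adjunction $\Env\dashv U$ restricts to $\Op_N$ and $\SM_N$. Comparing right adjoints gives $\Env L_N\simeq L_N\Env$. So a map of operads is inverted by $L_N$ if and only if its envelope is. Such maps are therefore stable under tensoring on either side. Hence $\Op_N$ is a monoidal localization of $\Op_\omega$, and $\Env$ descends to a monoidal functor. Uniqueness and the claim about $\Cat_N$ follow as in Corollary~\ref{cor:monoidal}.

By (G1), the product on $\SM_1$ is the usual tensor product of symmetric monoidal $\infty$-categories. Its restriction along $\Env$ is the Boardman--Vogt monoidal structure of \cite[Theorem E]{bs}, whose binary product is shown there to agree with Lurie's.
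\end{proof}

\begin{cor}\label{cor:day}
The functor $\Psh(\TT)\to\Op_N$ is a monoidal localization. The tensor product on $\Op_N$ is the unique biclosed monoidal structure making $\TT\to\Op_N$ monoidal.
\end{cor}
\begin{proof}
The functor is a localization by Corollary~\ref{cor:dense}. Given any biclosed structure for which $\TT\to\Op_N$ is monoidal, the universal property of Day convolution makes $\Psh(\TT)\to\Op_N$ monoidal. A localization carries at most one monoidal structure with this property.
\end{proof}

\begin{rmk}
Let $M\in\SM$. By adjunction, a $(P\otimes[1])$-algebra in $M$ is a $P$-algebra in the category of arrows and lax squares of $M$, in the spirit of \cite{jfs}. If $p$ is an operation of $P$ and $i$ is the arrow of $[1]$, then the $2$-cell $p\otimes i$ gives \eqref{eqn:lax}. Likewise $[1]\otimes P$ classifies oplax morphisms. So the two internal homs of $\Op_N$ are operads of algebras with lax and with oplax morphisms.

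For example, $E_1^{\otimes n}\in\Op_\omega$ describes $n$ associative structures with lax interchange. By Corollary~\ref{cor:N} and additivity \cite[Theorem 5.1.2.2]{ha}, inverting its higher cells gives the little cubes operad $E_n$.
\end{rmk}

\begin{warning}
The closest analogues of cubes are the products of corollas, but these are not dense. Let $T$ be the tree obtained by grafting $C_3$ onto one input of $C_2$. Its nonidentity operations give three maps $C_k\to T$, for $k=2,3,4$. A product of corollas mapping to $T$ has no nullary factor and at most one non-unary factor, and the map factors through one of these three corollas. So the nerve of $T$ is a union of three representables along colours. Its realization is the free operad on three generators, which is not $T$.
\end{warning}

\section{Cell attachments}\label{sec:env}

Here we prove Theorem~\ref{thm:closed}. We show that a cell complex is an operad as soon as each generator has a single output. This condition is preserved by products, and the general case follows by taking colimits.

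\begin{Def}
A cell complex is \emph{operadic} if the $0$-target of each cell of positive dimension is a previously attached $0$-cell.
\end{Def}

For instance, $\eta$, the $C_k(\GG_p)$, and all trees are operadic cell complexes.

\begin{obs}\label{obs:colours}
Every colour of a colimit in $\Op_\omega$ is equivalent to the image of a colour in the diagram. Indeed, the cocone factors through the full suboperad on such colours, so the inclusion of that suboperad has a section.
\end{obs}

\begin{lem}\label{lem:operadic}
An operadic cell complex is an operad. Up to equivalence, its colours are its $0$-cells.
\end{lem}
\begin{proof}
We induct on the number of cells. Attaching a $0$-cell to an operad $P$ gives the operad $P\amalg\eta$.

Now let $k\ge1$, and let $F\partial\GG_k\to P$ be an attaching map whose $0$-target is a colour $y$. Its $0$-source is a sum of colours $x_1+\dots+x_r$. Since $\partial\GG_k=\Sigma\partial\GG_{k-1}$, the attaching map factors through a colour-preserving map $C_r(\partial\GG_{k-1})\to P$. By Example~\ref{eg:trees}, the result of attaching the cell is
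\[
P\cup_{C_r(\partial\GG_{k-1})}C_r(\GG_{k-1}).
\]
This is a pushout of operads. The map from $P$ preserves colours, and there are no new colours by Observation~\ref{obs:colours}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Call a pair $(P,Q)$ \emph{good} if it satisfies the conclusion. By Observation~\ref{obs:cells}, a product of operadic cell complexes is operadic. So pairs of operadic cell complexes are good, by Lemma~\ref{lem:operadic}.

Suppose that $P=\varinjlim P_i$ in $\Op_\omega$ and that each $(P_i,Q)$ is good. The transition maps of the diagram $P_i\otimes Q$ preserve colours, so the diagram lies in $\Op_\omega$. Its colimit there is also its colimit in $\SM$, namely $P\otimes Q$. Applying Observation~\ref{obs:colours} to both colimits shows that $(P,Q)$ is good. The same argument works in the second variable. Operadic cell complexes generate $\Op_\omega$ under colimits, so every pair is good.
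\end{proof}

\section{Duals of trees}\label{sec:dual}

In preparation for Theorem~\ref{thm:strict}, we describe maps \emph{into} a product $M\otimes T$. We construct a dual of $T$ by exchanging edges and vertices. The duality takes values in $S$ instead of the unit, which suffices because tensoring with $S$ is fully faithful. The triangle identities concern endomorphisms of $1$-complexes, and we show that they can be checked on chains.

Fix a tree $T$. For an edge $e$, let $u(e)$ be the vertex with output $e$, and let $l(e)$ be the vertex having $e$ as an input. The first is missing when $e$ is a leaf, and the second when $e$ is the root. Any term indexed by a missing vertex is read as $0$.

\begin{Def}
The \emph{dual} of $T$ is the $1$-complex $A$ with a $0$-cell $v^*$ for each vertex $v$, and a $1$-cell $e^*:l(e)^*\to u(e)^*$ for each edge $e$.
\end{Def}

\begin{lem}\label{lem:ev}
There is a map $\ev:T\otimes A\to S$ whose effect on chains is $x\otimes y^*\mapsto\delta_{xy}s$, where $x$ and $y$ range over the cells of $T$.
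\end{lem}
\begin{proof}
The formula defines a chain map. Indeed $d(v\otimes e^*)=dv\otimes e^*-v\otimes de^*$, and the coefficient of $e$ in $dv$ equals the coefficient of $v^*$ in $de^*$.

By Lemma~\ref{lem:circle}, $S=BF[0]$ is the delooping of the groupoid of finite sets. Send the $0$-cells of $T\otimes A$ to $0$, the $1$-cells $x\otimes x^*$ to a singleton, and the other $1$-cells to the empty set. The source and target of a $2$-cell $v\otimes e^*$ then go to finite sets of the same cardinality, by the first paragraph. Choose a bijection between them. There are no further cells.
\end{proof}

\begin{thm}\label{thm:dual}
For all $L,M\in\SM$, the natural map
\[
\alpha:\Map(L,M\otimes T)\to\Map(L\otimes A,M\otimes S),\qquad f\mapsto(M\otimes\ev)\circ(f\otimes A),
\]
is an equivalence. That is, $M\otimes T$ is the internal hom from $A$ to $BM$.
\end{thm}

We need three lemmas. For a $1$-complex $G$, let $G^\circ$ be the $1$-complex obtained by reversing every $1$-cell. We write $x^\circ$ for its cell corresponding to $x$.

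\begin{lem}\label{lem:swap}
There is an equivalence $\sigma_G:G\otimes S\to S\otimes G^\circ$ whose effect on chains is $x\otimes s\mapsto s\otimes x^\circ$.
\end{lem}
\begin{proof}
Let $Z$ be the set of $0$-cells of $G$. Both sides are obtained from $\bigoplus_Z S\simeq BF(Z)$ by attaching one $2$-cell for each $1$-cell $y:a\to b$ of $G$. With our orientation of $\square^2$, these cells are
\[
y\otimes s:a\otimes s\Rightarrow b\otimes s,\qquad s\otimes y^\circ:s\otimes a^\circ\Rightarrow s\otimes b^\circ .
\]
A map $\partial\GG_2\to BF(Z)$ is determined up to homotopy by two elements of $\pi_0F(Z)=\nats^Z$, and these can be read off on chains. So the attaching maps on the two sides are homotopic.
\end{proof}

\begin{lem}\label{lem:coev}
There is a map $\coev:S\to A\otimes T^\circ$ whose effect on chains is $s\mapsto\sum_x x^*\otimes x^\circ$, where $x$ ranges over the cells of $T$.
\end{lem}
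\begin{proof}
Starting from the top of the tree, we define morphisms $\gamma_e:l(e)^*\otimes e^\circ\to0$ in $A\otimes T^\circ$. If $e$ is a leaf, put $\gamma_e=e^*\otimes e^\circ$. Otherwise let $v=u(e)$, and let $\gamma_e$ be the composite
\[
l(e)^*\otimes e^\circ\xrightarrow{\ e^*\otimes e^\circ\ }v^*\otimes e^\circ\xrightarrow{\ v^*\otimes v^\circ\ }\sum_{f\in\inp(v)}v^*\otimes f^\circ\xrightarrow{\ \sum\gamma_f\ }0 .
\]
When $e$ is the root, $\gamma_e$ is an endomorphism of $0$ in which each $x^*\otimes x^\circ$ occurs exactly once. It defines $\coev$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $G$ be a $1$-complex in which the source and the target of each $1$-cell are sums of distinct $0$-cells. If $\varphi:G\to G$ satisfies $\lambda\varphi=\id$, then $\varphi$ is homotopic to the identity.
\end{lem}
\begin{proof}
The complex $G$ lies in $\SM_1$, which is closed under colimits in $\SM$. Passing to homotopy categories is a left adjoint, so the homotopy category of $G$ is the ordinary symmetric monoidal category freely generated by the cells. Thus every object is isomorphic to a sum of $0$-cells. Every morphism between such sums is a composite of symmetry isomorphisms and morphisms $y+\id$, where $y$ is a $1$-cell. The functor $\lambda$ counts the generators that occur.

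It follows that $\varphi(x)\simeq x$ for each $0$-cell $x$, so we may assume that $\varphi$ fixes the $0$-cells. Let $y:a\to b$ be a $1$-cell. Then $\varphi(y):a\to b$ is homotopic to $\tau'\circ(y+\id_c)\circ\tau$ for some symmetries $\tau,\tau'$. Counting $0$-cells gives $c=0$. The symmetries are then trivial, because $a$ and $b$ have no repeated summands. So $\varphi(y)\simeq y$. As the $1$-cells are freely attached, these homotopies give $\varphi\simeq\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Both sides are representable in $L$. By the Yoneda lemma in the homotopy category of $\SM$, it is enough to show that $\alpha$ is bijective on components. We work in that homotopy category, and write tensor products as juxtaposition.

Since $S\otimes-$ is fully faithful, there is a map $\ev':T^\circ A^\circ\to S$ with
\[
S\,\ev'=(\ev\,S)\circ(T\sigma_A^{-1})\circ(\sigma_T^{-1}A^\circ):ST^\circ A^\circ\to SS .
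\]
On chains, $\ev'$ sends $x^\circ\otimes y^{*\circ}$ to $\delta_{xy}s$. Consider the composites
\begin{align*}
z&=\sigma_T^{-1}\circ(\ev\,T^\circ)\circ(T\,\coev):TS\to TS,\\
z'&=(A\,\ev')\circ(\coev\,A^\circ)\circ\sigma_A:AS\to AS .
\end{align*}
The formulas above show that both induce the identity on chains. Since $-\otimes S$ is fully faithful, they come from endomorphisms of $T$ and $A$ which induce the identity on chains. Lemma~\ref{lem:rigid} applies to both $T$ and $A$, so $z=\id$ and $z'=\id$.

Given $g:LA\to MS$, let $\beta(g):L\to MT$ be the unique map with
\[
\beta(g)\,S=(M\sigma_T^{-1})\circ(gT^\circ)\circ(L\,\coev).
\]
For $f:L\to MT$ we get $\beta(\alpha(f))\,S=(Mz)\circ(fS)=fS$, so $\beta\alpha=\id$. In the other direction,
\begin{align*}
\alpha(\beta(g))\,S
&=(M\,\ev\,S)\circ(MT\sigma_A^{-1})\circ(\beta(g)\,SA^\circ)\circ(L\sigma_A)\\
&=(MS\,\ev')\circ(gT^\circ A^\circ)\circ(L\,\coev\,A^\circ)\circ(L\sigma_A)\\
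&=(gS)\circ(Lz')=gS .
\end{align*}
So $\alpha\beta=\id$.
\end{proof}

\begin{cor}\label{cor:proj}
For $K\in\Dir$, the canonical maps $\nu K\otimes S\to\nu(K\otimes\lambda S)$ and $\nu K\otimes T\to\nu(K\otimes\lambda T)$ are equivalences. Under these equivalences, $\alpha$ sends the chain map $c\mapsto\sum_xf_x(c)\otimes x$ to the chain map $c\otimes x^*\mapsto f_x(c)\otimes s$.
\end{cor}
\begin{proof}
The first map is adjoint to a map $\nu K\to\End\nu(K\otimes\lambda S)$. This is an equivalence, since on maps out of $L$ it is the bijection
\[
\Hom(\lambda L,K)\to\Hom(\lambda L\otimes\lambda S,K\otimes\lambda S).
\]
As $\nu(K\otimes\lambda S)$ has a single object, the first map is an equivalence by (G4).

Because $\lambda$ is monoidal, the canonical maps intertwine $\alpha$ with the function
\[
\Hom(\lambda L,K\otimes\lambda T)\to\Hom(\lambda L\otimes\lambda A,K\otimes\lambda S)
\]
given by the stated formula. The formula is a bijection on graded maps. It preserves and reflects positivity. It preserves and reflects the property of being a chain map, because $\lambda(\ev)$ is a chain map and a perfect pairing. So this function is bijective, and Theorem~\ref{thm:dual} shows that the second map is an equivalence.
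\end{proof}

\section{Products of trees}\label{sec:strict}

We prove Theorem~\ref{thm:strict} by adding one tree at a time. The map $Q\to\nu\lambda Q$ is not an equivalence in $\SM$, since it forgets the symmetry of an object $x+x$. We single out a class of objects over which no such repetitions can occur. Duality turns a lifting problem for $Q\otimes T$ into a sequence of lifting problems for $Q$, and an inequality shows that these stay within the class.

\begin{Def}
Let $q:M\to\nu K$ be a map in $\SM$. An object $b\in K_0^+$ is \emph{regular} for $q$ if the following holds for every $k\ge0$: each lifting problem of $\partial\GG_k\to\GG_k$ against $q$, whose cell $\GG_k\to\nu K$ has $0$-target $b$, has a contractible space of solutions.
\end{Def}

\begin{lem}\label{lem:deloop}
Suppose that $0$ is regular for $q$. A lifting problem of $\partial\GG_j\to\GG_j$ against $Bq$ has a contractible space of solutions if $j=0$, or if $j\ge1$ and the $1$-target of the given cell of $B\nu K$ is a regular object of $\nu K$.
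\end{lem}
\begin{proof}
The space of objects of $BM$ is connected, and its loop space is the space of invertible objects of $M$. The only invertible object of $\nu K$ is $0$, and the space of objects of $M$ over $0$ is contractible. So $BM$ and $B\nu K$ both have contractible spaces of objects, which settles $j=0$. For $j\ge1$, the map $\partial\GG_j\to\GG_j$ is the suspension of $\partial\GG_{j-1}\to\GG_{j-1}$, and $Bq$ acts on hom-categories by $q$.
\end{proof}

For edges $z,e$ of a tree, write $z\le e$ if $e$ lies on the path from $z$ to the root. We allow $z=e$.

\begin{Def}
Let $K=\lambda T_1\otimes\dots\otimes\lambda T_n$. For a tuple $z=(z_1,\dots,z_n)$ with $z_i$ an edge of $T_i$, define a homomorphism $\mu_z:K_0\to\ints$ by
\[
\mu_z(e_1\otimes\dots\otimes e_n)=\begin{cases}1&\text{if $z_i\le e_i$ for all $i$,}\\0&\text{otherwise.}\end{cases}
\]
Call $b\in K_0^+$ \emph{independent} if $\mu_z(b)\le1$ for all $z$.
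\end{Def}

Zero and the basis elements are independent. In a single tree, $\mu_z(dv)$ is $1$ if $z=\out(v)$ and is $0$ otherwise. It follows that in any product of trees,
\begin{equation}\label{eqn:monotone}
\mu_z(dm)\ge0\qquad\text{for all }m\in K_1^+ .
\end{equation}

\begin{lem}\label{lem:indep}
Let $K$ be as above, and let $T$ be another tree. Let $a^-,a^+$ be positive $0$-chains and $m$ a positive $1$-chain of $K\otimes\lambda T$, with $dm=a^+-a^-$. Write
\[
a^\pm=\sum_ea_e^\pm\otimes e,\qquad m=\sum_vm_v\otimes v+\sum_en_e\otimes e .
\]
If $a^+$ is independent, then so are all the elements $m_v$ and $c_e:=a_e^++m_{l(e)}$ of $K_0^+$.
\end{lem}
\begin{proof}
Comparing coefficients of $e$ in $dm=a^+-a^-$ gives $c_e=a_e^-+m_{u(e)}+dn_e$. By \eqref{eqn:monotone},
\begin{equation}\label{eqn:bound}
\mu_z(m_{u(e)})\le\mu_z(c_e).
\end{equation}
If $e$ is the root, then $c_e=a_e^+$. Otherwise let $e'$ be the output of $l(e)$. Then \eqref{eqn:bound} for $e'$ gives $\mu_z(c_e)\le\mu_z(a_e^+)+\mu_z(c_{e'})$. By induction from the root,
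\[
\mu_z(c_e)\le\sum_{f\ge e}\mu_z(a_f^+)=\mu_{(z,e)}(a^+)\le1 .
\]
So each $c_e$ is independent. Every vertex has the form $u(e)$, so each $m_v$ is independent by \eqref{eqn:bound}.
\end{proof}

\begin{lem}\label{lem:regular}
If $Q$ is a product of trees, then every independent object is regular for the unit $q:Q\to\nu\lambda Q$.
\end{lem}
\begin{proof}
We induct on the number of factors. For the empty product, $q$ is the cardinality map from the groupoid of finite sets to $\nats$. The independent objects are $0$ and $1$, and their fibres are contractible.

Assume the result for $Q$, put $K=\lambda Q$, and let $T$ be a tree with dual $A$. By Corollary~\ref{cor:proj}, the unit of $Q\otimes T$ is identified with $q\otimes T$. Consider a lifting problem of $\partial\GG_k\to\GG_k$ against $q\otimes T$. Its cell is a table in $K\otimes\lambda T$. Let $a^\pm$ be the entries of this table in degree $0$, and let $m$ be its target entry in degree $1$, with $m=0$ if $k=0$. Assume that $a^+$ is independent, and use the notation of Lemma~\ref{lem:indep}.

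By Theorem~\ref{thm:dual}, this problem has the same space of solutions as a lifting problem of
\[
F\partial\GG_k\otimes A\to F\GG_k\otimes A\qquad\text{against}\qquad Bq:BQ\to B\nu K .
\]
The map on the left is a relative cell complex. Its cells are $g\otimes v^*$ and $g\otimes e^*$, where $g$ is the top cell of $\GG_k$. We compute the $1$-targets of their images in $B\nu K$ by the formula of Corollary~\ref{cor:proj}. Write $g_j^+$ for the $j$-target of $g$.

If $k=0$, then $g\otimes v^*$ is a $0$-cell, and $g\otimes e^*$ is a $1$-cell with image $a_e^+=c_e$.

If $k\ge1$, then the $1$-target of $g\otimes v^*$ is $g_1^+\otimes v^*$, with image $m_v$. In the strict $\omega$-category $\GG_k\otimes[1]$, the $1$-target of the top cell is the path with chain $g_0^+\otimes i+g_1^+\otimes\{0\}$, where $i$ is the arrow of $[1]$ \cite{steiner}. So the $1$-target of $g\otimes e^*$ has chain $g_0^+\otimes e^*+g_1^+\otimes l(e)^*$. Its image is $a_e^++m_{l(e)}=c_e$.

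By Lemma~\ref{lem:indep} and the inductive hypothesis, the objects $0$, $m_v$ and $c_e$ are regular for $q$. By Lemma~\ref{lem:deloop}, any partial lift therefore extends over the next cell in a contractible space of ways. So the whole space of solutions is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By Lemma~\ref{lem:operadic}, the colours of $Q$ are its $0$-cells, and these map to the basis elements of $K_0$. The basis elements are regular by Lemma~\ref{lem:regular}. Regularity for $k=0$ shows that the space of colours maps by an equivalence to the set of basis elements.

Let $x_1,\dots,x_r,y$ be colours. Regularity of $y$ for $k\ge1$ says that
\[
\Hom_Q(x_1+\dots+x_r,y)\to\Hom_{\nu K}(x_1+\dots+x_r,y)
\]
has contractible spaces of lifts against every $\partial\GG_j\to\GG_j$. By induction on $j$, it is an equivalence on spaces of $j$-cells for all $j$. Hence it is an equivalence.
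\end{proof}

\section{Retracts}\label{sec:retract}

It remains to prove Theorem~\ref{thm:retract}. We give each vertex of $T$ its own block of $n$ coordinates in a cube. The section crosses that block when it passes through the vertex, using the map $\phi_n$ of (G5). The retraction forgets the other blocks.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Choose an ordering of the vertices, and put $X=\bigotimes_v\square^n=\square^{mn}$. Let $p_v:X\to\square^n$ be the projection to the factor indexed by $v$, and let $E$ be the set of edges.

The product $X\otimes T$ is obtained from $F(X\times E)$ by one pushout of $F(X\otimes\partial[1])\to F(X\otimes[1])$ for each vertex. By (G3) and Example~\ref{eg:trees}, its pushout along $F(X\times E)\to F(E)$ is $T(X)$. Applying $p_v$ to the family of operations at each vertex $v$, we obtain a colour-preserving map
\[
\rho:X\otimes T\to T(X)\to T(\square^n).
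\]

For an edge $e$, let $x(e)$ be the object of $X$ whose coordinate at a vertex $w$ is the top vertex $\vec1\in\square^n$ if $\out(w)\le e$, and the bottom vertex $\vec0$ otherwise. We define $\iota:T(\square^n)\to X\otimes T$ on colours by $e\mapsto x(e)\otimes e$.

Let $v$ be a vertex with inputs $f_1,\dots,f_r$ and output $e$. Let $j_v:\square^n\to X$ be the inclusion of the factor indexed by $v$, with the other coordinates equal to those of $x(e)$. Then $p_vj_v=\id$ and $j_v(\vec1)=x(e)$. Moreover $x(f_i)\le j_v(\vec0)$ coordinatewise, so we may choose $1$-cells $h_i:x(f_i)\to j_v(\vec0)$ in $X$. The composite
\[
\Sigma\square^n\xrightarrow{\ \phi_n\ }\square^n\otimes[1]\xrightarrow{\ j_v\otimes v\ }X\otimes T
\]
is a $\square^n$-indexed family of operations with inputs $j_v(\vec0)\otimes f_i$ and output $x(e)\otimes e$. Precompose it with the unary operations $h_i\otimes f_i$, and let the result be the value of $\iota$ at $v$.

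The map $\rho$ sends $x(e)\otimes e$ to $e$, and sends each $h_i\otimes f_i$ to an identity. Since $\phi_n$ is a section of the quotient map and $p_vj_v=\id$, it sends the family just constructed to the generating family at $v$. As $T(\square^n)$ is freely generated by these colours and families, $\rho\iota\simeq\id$.
\end{proof}

\appendix

\section{Chain complexes without augmentation}\label{sec:app}

We prove Lemma~\ref{lem:linear}. The only point needing care is the condition $K_i^+\cap-K_i^+=0$, which is imposed so that $\nu K$ is Rezk-complete.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Define $\Dir'$ in the same way as $\Dir$, but without this condition. Colimits and tensor products in $\Dir'$ are computed on underlying complexes, the positive elements being generated by images, respectively products, of positive elements. The category $\Dir'$ is presentable and semiadditive, and its tensor product preserves colimits in each variable.

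The subcategory $\Dir$ is closed under filtered colimits and is reflective. The reflection of $K$ is its quotient by the intersection of all subcomplexes $J$ with $K/J\in\Dir$. To see that the reflection is compatible with tensor products, let $f:K\otimes K'\to K''$ be a positive chain map with $K''\in\Dir$. Then
\[
J=\{x\in K\mid f(x\otimes K')=0\}
\]
is a subcomplex. Suppose that $x,x'$ are positive and $x+x'\in J$. For positive $y\in K'$, the positive elements $f(x\otimes y)$ and $f(x'\otimes y)$ sum to zero, so both vanish. Positive elements generate $K'$, so $x\in J$. Thus $K/J\in\Dir$, and $f$ factors through the reflection in the first variable. The second variable is similar. Hence $\Dir$ is a monoidal localization of $\Dir'$. If one of two directed complexes has a basis, then their product in $\Dir'$ already lies in $\Dir$.

For a strict $\omega$-category $X$, Steiner's construction \cite{steiner}, with augmentations omitted, gives a complex $\lambda X\in\Dir'$ with $\Hom(\lambda X,K)=\Hom(X,\nu K)$. On cubes it is a monoidal functor to $\Dir$, so it extends to a monoidal left adjoint $\Psh(\square)\to\Dir$. The right adjoint sends $K$ to the cubical nerve of $\nu K$. The top entry of an invertible cell of $\nu K$ lies in $K^+\cap-K^+=0$, so $\nu K$ is gaunt and belongs to $\Cat_\omega$. By (G1), the left adjoint therefore descends to a monoidal left adjoint $\Cat_\omega\to\Dir$. As $\Dir$ is presentable and semiadditive, this extends uniquely along $F$ to a monoidal left adjoint $\lambda:\SM\to\Dir$ \cite{ggn}. Its right adjoint is $\nu$.

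Finally, $\lambda F\partial\GG_k\to\lambda F\GG_k$ adjoins a single basis element, in degree $k$. So $\lambda$ of a cell complex has a basis consisting of the cells. The isomorphism $\lambda F\GG_p\otimes\lambda F\GG_q\cong\lambda F(\GG_p\otimes\GG_q)$ preserves positivity and has rank one in degree $p+q$. It therefore matches the top cells, which gives the compatibility with products.
\end{proof}

\end{document}
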